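\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Triangulations, Ideals and Tableaux]
{Triangle-Free Triangulations, Order Ideals and Shifted Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colored triangle-free triangulations of a convex polygon are represented
by order ideals in an infinite strip. A flip adds or removes one point,
and reversal of the coloring is a glide reflection. Short proofs of two
theorems of Adin and Roichman follow: (1) a geodesic from a triangulation
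to its reverse erases each diagonal exactly once; (2) for the star
triangulation, there are two such geodesics for each standard tableau of
a truncated shifted staircase. Their embedding of the flip graph in a
hyperplane arrangement is also given a direct proof.
\end{abstract}

\maketitle

\section{Introduction}

The flip graph of colored triangle-free triangulations of a convex
$n$-gon has diameter $n(n-3)/2$, by a theorem of Adin, Firer and
Roichman~\cite{AFR}. The polygon has just as many diagonals, which led
Stanley to conjecture that a geodesic joining two antipodes flips all of
them. Adin and Roichman~\cite{AR} proved this for a triangulation $T$ and
its reverse $T^R$. Their proof constructs affine Weyl group actions on arc
permutations and on certain chambers of a hyperplane arrangement, and
matches the latter action with flips, one generator at a time. It then
orients the edges and identifies the separating hyperplanes case by case,
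and takes the distance from $T$ to $T^R$ from~\cite{AFR}. A further case
analysis relates the geodesics from the star triangulation to shifted
tableaux.

\medskip

In this paper both results on geodesics are read off from one picture.
Triangulations are lifted to order ideals $I$ in a strip of lattice
points, and reversal is lifted to a glide reflection $g$. The orbits of
$g$ are chains, one for each diagonal, so $gI\setminus I$ contains each
diagonal once. Geodesics from $T$ to $T^R$ then correspond to linear
extensions of this poset (Theorem~\ref{t.main}), and for the star the
poset is the truncated shifted staircase. The proof occupies
Sections~\ref{s.strip} and~\ref{s.proof1}. It needs no Coxeter groups,
hyperplanes or results of~\cite{AFR}, and it describes the geodesics for
every $T$, not only for the star.

The embedding theorem of~\cite{AR} is proved separately, by comparing arcs
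of a cycle (Theorem~\ref{t.chambers}). Section~\ref{s.other} shows that
Stanley's conjecture holds for no antipodes other than $T$ and $T^R$.

\medskip

The ingredients have a history. The strip and its glide reflection are
those of Coxeter's frieze patterns~\cite{Cox} and of the model of
Caldero, Chapoton and Schiffler~\cite{CCS} for cluster categories of type
$A$. In that language our boundary paths are slices, and
Theorem~\ref{t.main} is an analogue of the description of reduced words
adapted to a quiver as linear extensions of its Auslander--Reiten
quiver~\cite{Bed}. Our coordinates $a_k$ are, up to a shift, the partial
sums of the code of a triangulation in~\cite{AFR}; such sums are used to
measure distances in~\cite{AFR,ER,Jen}. The closest later argument is that
of Elizalde and Roichman~\cite{ER}, who encode unimodal permutations by
shifted shapes to count the geodesics between one pair of antipodes in the
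graph of arc permutations. No result of these papers is assumed below.

\section{Triangle-Free Triangulations}

Fix $n>4$ and a convex polygon whose vertices, in cyclic order, are the
elements of $\bbz_n$. The segment joining $a$ and $b$ is denoted $[a,b]$,
with integers read modulo $n$. The number of diagonals is
\[
N:=n(n-3)/2.
\]
The $n-3$ diagonals used by a triangulation are its {\em chords}.

\begin{defn}
A triangulation is {\em triangle-free} if none of its triangles is bounded
by three chords; equivalently, if its dual tree is a path. A {\em
coloring} numbers the chords $0,\dots,n-4$ along this path, starting at
either end. Let $CTFT(n)$ be the set of colored triangle-free
triangulations. The {\em reverse} $T^R$ of $T\in CTFT(n)$ has the same
chords and the other coloring.
\end{defn}

To {\em flip} a chord is to erase it and to draw the other diagonal of the
resulting quadrangle, which inherits its number. The {\em flipped}
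diagonal always means the erased one.

\begin{defn}
The {\em flip graph} $\Gamma_n$ has vertex set $CTFT(n)$, two vertices
being adjacent if they differ by a flip. A {\em geodesic} is a shortest
path, and {\em antipodes} are vertices whose distance is the diameter.
\end{defn}

\section{Order Ideals in a Strip}\label{s.strip}

\subsection{The Strip}\ \\

Consider the set
\[
Q:=\{(a,b)\in\bbz^2:\ 2\le b-a\le n-2\}
\]
with the coordinate-wise order. A point $x=(a,b)$ {\em lies over} the
diagonal $[x]:=[a,b]$. For $0\le k\le n-4$, the points with $b-a=k+2$ form
a chain, called {\em level} $k$. The glide reflection
\[
g(a,b):=(b,a+n)
\]
is an automorphism of the poset $Q$. It maps level $k$ onto level $n-4-k$
and satisfies $[gx]=[x]$. Its square is translation by $(n,n)$.

If $x<y$, then $y$ can be reached from $x$ by unit steps $(1,0)$ and
$(0,1)$ within $Q$. This is clear if $x$ and $y$ share a coordinate.
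Otherwise both $x+(1,0)$ and $x+(0,1)$ are $\le y$, and one of them lies
in $Q$ since there are at least two levels.

\begin{defn}
An {\em ideal} is a nonempty proper subset $I\subset Q$ such that $y\in I$
and $x\le y$ imply $x\in I$.
\end{defn}

Since $b-a$ is bounded, an ideal contains all points of $Q$ with $a$
sufficiently small and none with $a$ sufficiently large. Hence level $k$
has a least point
\[
p_k=(a_k,\ a_k+k+2)
\]
outside $I$. Call $p_0,\dots,p_{n-4}$ the {\em boundary path} of $I$.

\begin{claim}\label{c.paths}
The map $I\mapsto(a_0,\dots,a_{n-4})$ is a bijection from the ideals to
the integer sequences satisfying
\begin{equation}\label{e.path}
a_k-1\le a_{k+1}\le a_k\qquad(0\le k<n-4).
\end{equation}
\end{claim}

\begin{proof}
The two inequalities say that the set of points $(a,a+k+2)$ with $a<a_k$
is closed, within $Q$, under the steps $(-1,0)$ and $(0,-1)$,
respectively.
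\end{proof}

\subsection{Ideals and Flips}\ \\

For an ideal $I$, let $T(I)$ consist of the diagonals
$[p_0],\dots,[p_{n-4}]$, numbered in this order.

\begin{lemma}\label{l.vertices}
The map $I\mapsto T(I)$ is a surjection from the ideals to $CTFT(n)$, and
$T(I)=T(J)$ if and only if $J=g^mI$ for an even $m$. Moreover,
$T(gI)=T(I)^R$.
\end{lemma}

\begin{proof}
Build a colored triangulation one chord at a time. Chord $0$ is
$[a_0,a_0+2]$, where $a_0$ is arbitrary and, as $n>4$, is determined
modulo $n$ by the chord. Suppose that chord $k<n-4$ is $[a,b]$ and that
the first $k+1$ triangles fill the polygon $a,a+1,\dots,b$. The next
triangle contains a side of the $n$-gon, so there are exactly two choices
for chord $k+1$, namely $[a-1,b]$ and $[a,b+1]$. These are the two choices
allowed by~\eqref{e.path}. Thus $CTFT(n)$ is parameterized by the boundary
paths modulo translation by $(n,n)$.

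Finally, $g$ carries the boundary path of $I$ to that of $gI$, preserving
the diagonals and reversing the order of the levels.
\end{proof}

\begin{lemma}\label{l.edges}
The map $J\mapsto T(J)$ is a bijection from the ideals which differ from
$I$ in one point to the neighbors of $T(I)$ in $\Gamma_n$. Adding a point
$x$ to $I$ flips $[x]$, and removing a point $x$ flips $[x+(1,1)]$.
\end{lemma}

\begin{proof}
Changing $I$ in one point means changing one $a_k$ by $\pm1$, that is,
adding $p_k$ or removing $p_k-(1,1)$. Let $p_k=(a,b)$. A flip replaces
$[a,b]$ by $[u,v]$, where $u\in\{a+1,b-1\}$ and $v\in\{b+1,a-1\}$ are the
third vertices of the triangles before and after this chord. Here $u=a+1$
if and only if $k=0$ or $a_{k-1}=a+1$, and $v=b+1$ if and only if $k=n-4$
or $a_{k+1}=a$.

Thus $(u,v)=(a+1,b+1)$ exactly when~\eqref{e.path} allows $a_k$ to be
increased by one, and the flip then has this effect. Likewise,
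$(u,v)=(b-1,a-1)$ exactly when $a_k$ can be decreased by one, and the flip
then has that effect. If neither holds then $0<k<n-4$, since the two
values of $u$ coincide for $k=0$ and those of $v$ coincide for $k=n-4$. In
this case $[u,v]$ is $[a-1,a+1]$ or $[b-1,b+1]$ and forms a triangle with
chords $k-1$ and $k+1$, so the flip leaves $CTFT(n)$.

The map is injective by Lemma~\ref{l.vertices}, since $g^2$ changes every
$a_k$ by $n$.
\end{proof}

\begin{defn}\label{d.orient}
Orient each edge of $\Gamma_n$ from $T(I)$ to $T(I\cup\{x\})$. This does
not depend on the choice of $I$, since $g^2$ preserves inclusion.
\end{defn}

\section{Arc Permutations and Chambers}

This section recalls the definitions from~\cite{AR} which are needed for
Theorem~\ref{t.chambers}. They play no part in the results on geodesics.

An {\em arc} is a set of cyclically consecutive elements of $\bbz_n$. An
{\em arc permutation} is an ordering $\pi=[\pi(1),\dots,\pi(n)]$ of
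$\bbz_n$ all of whose initial segments are arcs. Two arc permutations are
{\em equivalent} if they are linked by a sequence of arc permutations,
each obtained from the previous one by switching two adjacent letters
which differ by $\pm1$ modulo $n$. Let $U'_n$ be the set of equivalence
classes.

Let $\AAA'$ be the arrangement of the hyperplanes $H_{ij}=\{z_i=z_j\}$,
one for each diagonal $[i,j]$, in the space
$\{z\in\bbr^{\bbz_n}:\sum z_i=0\}$. The region
$z_{\pi(1)}<\dots<z_{\pi(n)}$ lies in a chamber $c(\pi)$ of $\AAA'$. The
hyperplane $H_{ij}$ separates $c(\pi)$ from $c(\tau)$ if and only if $i$
and $j$ appear in opposite orders in $\pi$ and $\tau$. In particular,
$c(\pi)$ depends only on the class of $\pi$.

\begin{defn}
The {\em graph of chambers} $G_1(U'_n)$ has vertex set $U'_n$, two classes
being adjacent if exactly one hyperplane of $\AAA'$ separates their
chambers.
\end{defn}

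\section{Stanley's Conjecture}

The main result describes all the geodesics from a triangulation to its
reverse.

\begin{theorem}\label{t.main}
Let $T=T(I)\in CTFT(n)$, and let $D:=gI\setminus I$, ordered as a subset
of $Q$.
\begin{itemize}
\item[1.] Exactly one point of $D$ lies over each diagonal.
\item[2.] The distance from $T$ to $T^R$ is $N$. Each linear extension
$x_1,\dots,x_N$ of $D$ gives two geodesics from $T$ to $T^R$: a
{\em forward} one, which successively flips
\[
[x_1],\ \dots,\ [x_N],
\]
and a {\em backward} one, which successively flips
\[
[x_N+(1,1)],\ \dots,\ [x_1+(1,1)].
\]
Every geodesic from $T$ to $T^R$ arises exactly once in this way.
\end{itemize}
\end{theorem}

Rotation of the polygon permutes its diagonals, so both lists contain each
diagonal once. This gives~\cite[Corollary 5.3]{AR}.

\begin{corollary}\label{t.RS}
For every $T\in CTFT(n)$, each geodesic from $T$ to $T^R$ flips each
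diagonal of the polygon exactly once.
\end{corollary}

In~\cite{AR} the corollary is deduced from the following statement, which
combines Theorems 5.1 and 5.2 and Proposition 8.1 of that paper.

\begin{theorem}\label{t.chambers}
There is a graph isomorphism $f:\Gamma_n\to G_1(U'_n)$ with the following
properties. If an edge is oriented from $T$ to $S$, then the hyperplane
separating the chambers of $f(T)$ and $f(S)$ is $H_{ij}$, where $[i,j]$ is
the diagonal flipped in $T$. For every $T$, the chambers of $f(T)$ and
$f(T^R)$ are negatives of each other.
\end{theorem}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof1}

The points over a diagonal $[i,j]$, where $0\le i<j<n$, form a chain
\begin{equation}\label{e.fiber}
\cdots<(j-n,i)<(i,j)<(j,i+n)<(i+n,j+n)<\cdots,
\end{equation}
and $g$ maps each of them to the next. The ideal $I$ meets this chain in a
nonempty proper initial segment. Hence $gI$ meets it in the same segment
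together with one more point. This proves part 1. It also shows that
\[
\cdots\subset g^{-1}I\subset I\subset gI\subset g^2I\subset\cdots,
\]
where each inclusion adds $N$ points.

\medskip

By Lemma~\ref{l.edges}, the walks in $\Gamma_n$ starting at $T$ correspond
bijectively to the sequences of ideals which start at $I$ and change by
one point at each step. By Lemma~\ref{l.vertices}, a walk ends at $T^R$ if
and only if its sequence ends at $g^mI$ with $m$ odd. This takes at least
$|m|N$ steps. Therefore the walk has length at least $N$, with equality if
and only if the sequence either just adds the points of $D$, or just
removes the points of $I\setminus g^{-1}I=g^{-1}D$.

For $E\subseteq D$, the set $I\cup E$ is an ideal if and only if $E$ is
closed downwards in $D$. So the sequences of the first kind add
$x_1,\dots,x_N$, for an arbitrary linear extension of $D$; in particular,
they exist. Applying $g^{-1}$ and reading backwards, those of the second
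kind remove $g^{-1}x_N,\dots,g^{-1}x_1$. Since $[g^{-1}x]=[x]$,
Lemma~\ref{l.edges} gives the stated lists of flipped diagonals.
\qed

\section{Proof of Theorem~\ref{t.chambers}}

\subsection{The Bijection}\ \\

A {\em flag} is a chain of arcs $A_0\subset\dots\subset A_{n-4}$ with
$|A_k|=k+2$. The flag of an arc permutation consists of its initial
segments of these sizes.

\begin{claim}\label{c.flags}
The classes in $U'_n$ correspond bijectively to the flags.
\end{claim}

\begin{proof}
Each flag belongs to four arc permutations, which differ in the order of
the first two letters and of the last two. Both pairs are arcs, so the
four are equivalent. A switch in positions $t,t+1$ between two arc
permutations, with $2\le t\le n-2$, exchanges the two outer neighbors of
an arc of size $t-1$. These differ by $\pm t\not\equiv\pm1\pmod n$. Hence
equivalence preserves the flag.
\end{proof}

Assign to $T(I)$ the arcs
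\[
A_k:=\{a_k,a_k+1,\dots,a_k+k+1\}\subset\bbz_n.
\]
They are nested by~\eqref{e.path}, and every flag comes from a boundary
path, unique up to translation by multiples of $(n,n)$. By
Lemma~\ref{l.vertices} and Claim~\ref{c.flags}, this defines a bijection
$f:CTFT(n)\to U'_n$. The flag of $T(gI)$ consists of the complements of
the $A_k$. So $f(T^R)$ is obtained by reading the permutations in $f(T)$
backwards, which negates the chamber.

\subsection{The Edges}\ \\

Let $T$ and $S$ have flags $(A_k)$ and $(B_k)$.

Suppose that there is an edge oriented from $T$ to $S$, which adds the
point $(a,b)$ of level $k$. The flags differ only in
$A_k=\{a,\dots,b-1\}$ and $B_k=\{a+1,\dots,b\}$. Extend both by a common
singleton in $A_0\cap B_0$ and a common set of size $n-1$ containing
$A_{n-4}\cup B_{n-4}$. The two resulting arc permutations differ by a
switch of the adjacent letters $a$ and $b$. Thus $H_{ab}$ is the only
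separating hyperplane.

\medskip

Conversely, let $\pi\in f(T)$ and $\tau\in f(S)$, and suppose that exactly
one hyperplane separates $c(\pi)$ from $c(\tau)$. Take any $k$ with
$A_k\ne B_k$, and write $B_k=A_k+s$ with $0<|s|\le n/2$. Then
$X:=A_k\setminus B_k$ and $Y:=B_k\setminus A_k$ are disjoint arcs, each of
size
\[
r=\min\{|s|,\ k+2,\ n-k-2\}.
\]
All $r^2$ pairs in $X\times Y$ appear in opposite orders in $\pi$ and
$\tau$. At most two of them are sides of the polygon, and at most one is a
diagonal. Hence $r=1$, and so $s=\pm1$. Writing $X=\{i\}$ and $Y=\{j\}$,
we get
\[
A_k=\{i,i+1,\dots,j-1\}\qquad\text{or}\qquad A_k=\{j+1,\dots,i-1,i\}.
\]
In both cases $[i,j]$ is a diagonal, since $j-i\equiv\pm(k+2)$. Thus
$H_{ij}$ is the separating hyperplane and $i$ precedes $j$ in $\pi$, so
$i$ and $j$ do not depend on $k$. The two displayed arcs share only one
element, and cannot belong to the same flag. It follows that $k$ is
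unique. Hence $T$ and $S$ differ only in chord $k$, and are adjacent in
$\Gamma_n$.
\qed

\section{Geodesics and Shifted Tableaux}

The {\em star triangulation} $T_0$ has $[0,k+2]$ as its chord $k$. Thus
$T_0=T(I)$ for $I=\{(a,b)\in Q:a<0\}$. Then $gI=\{(a,b)\in Q:b<n\}$, and
\begin{equation}\label{e.star}
D=\{(a,b)\in Q:\ 0\le a<b\le n-1\}.
\end{equation}

\begin{example}
Here is a part of $Q$ for $n=6$, with $a$ increasing downwards and $b$ to
the right. Coordinates are reduced modulo $6$, and $D$ is in boldface.
\[
\begin{array}{cccccccc}
51&52&53&&&&&\\
&\mathbf{02}&\mathbf{03}&\mathbf{04}&&&&\\
&&\mathbf{13}&\mathbf{14}&\mathbf{15}&&&\\
&&&\mathbf{24}&\mathbf{25}&20&&\\
&&&&\mathbf{35}&30&31&\\
&&&&&40&41&42
\end{array}
\]
The boundary path of $I$ is the row $02,03,04$. That of $gI$ is the column
$40,30,20$.
\end{example}

The {\em truncated shifted staircase} $(n-3,n-3,n-4,\dots,1)$ consists of
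the cells $(r,c)$ with $1\le r\le c\le n-2$, other than $(1,n-2)$. A {\em
standard tableau} is a bijective filling by $1,\dots,N$ which increases
along rows and columns. The following is~\cite[Theorem 9.1 and
Proposition 9.7]{AR}.

\begin{theorem}\label{t.tableaux}\
\begin{itemize}
\item[1.] The orders in which geodesics from $T_0$ to $T_0^R$ flip the
diagonals are exactly the linear extensions of the coordinate-wise order,
taken with respect to $0<1<\dots<n-1$ or with respect to
$0\equiv n<n-1<\dots<1$.
\item[2.] The geodesics which flip $[0,2]$ first correspond bijectively to
the standard tableaux of shape $(n-3,n-3,n-4,\dots,1)$: the entry $t$ lies
in cell $(r,c)$ when step $t$ flips $[r-1,c+1]$. They are exactly half of
all the geodesics.
\end{itemize}
\end{theorem}

\begin{proof}
By~\eqref{e.star}, $D$ lists the diagonals with endpoints written in
$\{0,\dots,n-1\}$, and $D+(1,1)$ lists them with endpoints written in
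$\{1,\dots,n\}$. So part 1 is a special case of Theorem~\ref{t.main}.

The least point of $D$ is $(0,2)$ and the greatest is $(n-3,n-1)$. Hence
the forward geodesics begin with $[0,2]$, and the equally numerous
backward ones with $[n-2,0]$. The map $(r,c)\mapsto(r-1,c+1)$ identifies
the shape with $D$. Comparable points of $D$ are joined by increasing unit
steps in $Q$, and these stay in $D$. So the linear extensions of $D$ are
the standard tableaux.
\end{proof}

A product formula for the number of these tableaux is proved
in~\cite{AKR} and~\cite{Pan}.

\section{Other Antipodes}\label{s.other}

The strip also shows that Corollary~\ref{t.RS} extends to no further
antipodes. The first assertion below is~\cite[Theorem 5.1]{AFR}, and its
proof is the estimate used there, rewritten for ideals.

\begin{proposition}\label{p.other}
The diameter of $\Gamma_n$ is $N$. If $T$ and $S$ are antipodes and some
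geodesic from $T$ to $S$ flips all the diagonals, then $S=T^R$.
\end{proposition}

\begin{proof}
Let $T=T(I)$ and $S=T(J)$. One can pass between any two ideals through
their intersection, one point at a time. Hence the distance from $T$ to
$S$ is the least size of a symmetric difference
$I\,\triangle\,g^{2m}J$, $m\in\bbz$.

Put $d_k:=a_k(J)-a_k(I)$, so that $|I\,\triangle\,J|=\sum_k|d_k|$.
By~\eqref{e.path}, $|d_{k+1}-d_k|\le1$. If $n$ divides some $d_k$,
translate $J$ so that $d_k=0$; the distance is then at most
$1+2+\dots+(n-4)<N$. Otherwise, translate $J$ so that $0<d_k<n$ for all
$k$. Then
\[
g^{-2}J\subset I\subset J,\qquad |J\setminus I|+|I\setminus g^{-2}J|=2N,
\]
and the distance is the smaller summand. Together with
Theorem~\ref{t.main}, this shows that the diameter is $N$.

For antipodes both summands equal $N$, and a geodesic either adds the
points of $J\setminus I$ or removes those of $I\setminus g^{-2}J$. If it
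flips all the diagonals then, by Lemma~\ref{l.edges}, that set has exactly
one point in each chain~\eqref{e.fiber}. In either case $J=gI$, so
$S=T^R$.
\end{proof}

\begin{example}
For $n\ge6$, the sequence $(n-3,n-3,n-4,\dots,4,3,3)$ is obtained from the
sequence $(n-2,n-3,\dots,3,2)$ of $T_0^R$ by changing its two ends. It
satisfies~\eqref{e.path}, its entries lie strictly between $0$ and $n$,
and its sum is $N$. By the proof above it defines an antipode $S\ne T_0^R$
of $T_0$, so every geodesic from $T_0$ to $S$ leaves some diagonal
unflipped. For $n=6$ the sequence is $(3,3,3)$, and $S$ is $T_0$ rotated
by a half turn, an antipode already noted in~\cite[Section 5.2]{AFR}.
\end{example}

\end{document}
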